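# Iterated images of rational maps over finite fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast the images of the iterates of a rational map shrink over a finite field $\mathbb F_q$. The map may be any map of degree $d$ in characteristic larger than $d$, other than one of power, Chebyshev or Lattès type. The $n$th image is proved to have $(\alpha+(\beta+o(1))/n)q$ points when $n\to\infty$ and $n=o(\log q)$, where $\alpha,\beta$ belong to a finite set that depends only on $d$. A gap theorem follows: the number of periodic points plus the length of the longest orbit is either of order $q$ or $O(q/\log q)$. The proofs rest on an independence property of iterated monodromy groups and on counting preimage trees with boundedly many leaves.

## 1. Introduction

Let $f$ be a rational function of degree $d\ge2$ over a finite field $\mathbb F_q$ of characteristic $p>d$. It acts on the projective line, and the images of its iterates decrease to the set of periodic points. Our subject is the number
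$$V_n=\#f^n(\mathbb P^1(\mathbb F_q))$$
of points whose tree of rational preimages has height at least $n$.

For a *random mapping*, Flajolet and Odlyzko [6] showed that the $n$th image has a limiting density, which is asymptotic to $2/n$. The analysis of Pollard's rho method assumes that polynomials behave like random mappings. The rigorous theory goes back to Odoni [13], who found a decay of order $1/n$ for the proportion of elements with a fixed point in an *iterated wreath product*. Juul, Kurlberg, Madhu and Tucker [11] applied this to periodic points, and Shao [17] treated the images of $x^2+1$. Heath-Brown [9] made the dependence on $n$ explicit for quadratic polynomials, and Juul [10] did so for maps whose monodromy groups are full wreath products. These estimates reach $n$ of order $\log\log q$, and they bound the number of periodic points by $O(q/\log\log q)$; see also Garton [7].

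Much less is known when critical orbits collide, as they always eventually do over a finite field. The groups are then no longer wreath products, and Juul [10] leaves the rate of contraction open in that case. Bridy, Jones, Kelsey and Lodge [3, Questions 1.1 and 1.2] ask how the proportion of periodic points of an arbitrary rational map varies with the field. They prove that its lower limit is zero for most quadratic maps. Fariña-Asategui and Radi [5] prove this for polynomials that are not of Chebyshev type. Both arguments use martingale convergence and give no rate.

Write $k=\overline{\mathbb F}_q$, and let $e_f(w)$ be the local degree of $f$ at $w$. We call $f$ *special* if some function $\nu:\mathbb P^1(k)\to\{1,2,\dots,\infty\}$, equal to $1$ outside a finite set, satisfies
$$\nu(f(w))=e_f(w)\,\nu(w)\qquad\text{for all }w. \tag{1}$$
This is the classical condition that singles out power, Chebyshev and Lattès maps [4].

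We find the rate of contraction for *every* map that is not special, with no hypothesis on critical orbits, monodromy or constant fields, and for exponentially more iterates than before. Theorem 2 states that
$$V_n=\Big(\alpha+\frac{\beta+o(1)}n\Big)q\qquad(n\to\infty,\ n=o(\log q)),$$
uniformly in $f$. The constant $\alpha$ vanishes unless an iterate of $f$ almost permutes a set of positive density, as $x^3+1$ does when $q\equiv2\pmod 3$. When $\alpha=0$, there are $O(q/\log q)$ periodic points and all orbits have length $O(q/\log q)$ (Theorem 3). The basic case, Theorem 1, also gives an exponential limit law for the sizes of the fibres. The order $\sqrt q$ that random mappings suggest for the number of periodic points remains out of reach.

## 2. Trees and monodromy

*Conventions.* A quantity is *bounded* if it is bounded in terms of $d$ and of any parameters named $D$ or $r$. The same applies to the constants in $O$, $\ll$ and $\asymp$, unless we say otherwise. Covers are connected and pullbacks are normalized. Subgroups of profinite groups are closed.

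We use two theorems of Grothendieck [8, Exposé XIII, §2] on a line with marked points removed. First, its prime-to-$p$ fundamental group is generated by one inertia generator per point, with product $1$. Second, in a family in which the points remain distinct, the largest quotient of the fundamental group involving only a given set of invertible primes is unchanged by specialization.

*The generic tree.* Let $t$ be transcendental over $k$. Its iterated preimages form a $d$-ary tree $T$ with root $t$. Put $G=\operatorname{Gal}(k(T)/k(t))$. Only primes at most $d$ divide the orders of the finite quotients of $G$, so all ramification is tame. The group $G$ is transitive on the space $\partial T$ of rays, which carries the uniform probability measure $\mu$.

For a vertex $u$, let $T_u$ be the subtree rooted at $u$. For a subgroup $H$, let $H_u$ be the stabilizer of $u$, and let $H|_u$ be the group that $H_u$ induces on $T_u$. Since $G|_u=\operatorname{Gal}(k(T_u)/k(u))$, the pair $(G|_u,T_u)$ is isomorphic to $(G,T)$.

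*Ramification.* Let $P$ be the set of critical values of all iterates of $f$. It is finite, and $f(P)\subset P$. For $v\in\mathbb P^1(k)$, fix a place of $k(T)$ above $t=v$ and a generator $\gamma_v$ of its inertia group. The place gives each vertex of level $n$ a *value* in $f^{-n}(v)$.

The vertices of level $n$ with value $w$ form one cycle of $\gamma_v$, of length $e=e_{f^n}(w)$. On the subtree of each of them, $\gamma_v^e$ induces an inertia generator at $w$. This generator is trivial exactly when $w\notin P$.

Given $v$, let $\ell(\zeta)\le\infty$ be the length of the $\gamma_v$-orbit of a ray $\zeta$. For a finite quotient $X$ of the $G$-space $\partial T$, let $\ell_X(\zeta)$ be the length of the orbit of the image of $\zeta$ in $X$.

**Lemma 1 (Quotients retain ramification).** *For every $e\ge1$,*
$$\mu\{\ell_X\le e,\ \ell_X\ne\ell\}\le 4e/|X|.$$
*Consequently, if $\gamma_v^e$ fixes a set of rays of measure $\theta$, then the proportion of $X$ that it fixes lies between $\theta$ and $\theta+4e/|X|$. If it acts trivially on $X$, then $(1-\theta)|X|\le4e$.*

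*Proof.* For large $n$, the set $X$ is a quotient of level $n$. By Lüroth's theorem it corresponds to a factorization $f^n=\pi\circ\varphi$ with $\deg\pi=|X|$.

Suppose the cycle of a vertex of level $n$ is longer than that of its image in $X$. Then its value $w$ is a critical point of $\varphi$. If the cycle of the image has length at most $e$, then at most $e\,e_\varphi(w)$ vertices have this value. By Riemann–Hurwitz, the sum of $e_\varphi(w)$ over the critical points is at most $4\deg\varphi=4d^n/|X|$. Divide by $d^n$ and let $n\to\infty$. ∎

*Plan.* Chebotarev's theorem at level $n$ involves a curve whose degree is in general doubly exponential in $n$. This is the source of the range $\log\log q$. We use instead the curves attached to subtrees of $T$ with boundedly many leaves, whose degrees are simply exponential. Sections 3–5 show that distant parts of such a subtree are moved independently by $G$. Section 6 turns this into point counts and shows that tall preimage trees are rarely thin. The main theorems are stated and proved in Section 7.

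## 3. Invariant covers

An *invariant cover* is a Galois cover $\pi:Y\to\mathbb P^1$ over $k$, of degree prime to $p$, that is isomorphic to its pullback by $f$. Such a cover carries a lift $F:Y\to Y$ of degree $d$, with $\pi F=f\pi$. If $\Delta$ is the deck group, there is an automorphism $\psi$ of $\Delta$ with $F\delta=\psi(\delta)F$ for $\delta\in\Delta$. We call $f$ *reduced* if it is not special and has no invariant cover of degree greater than $1$.

Over $\mathbb C$, these covers and the chains of pullbacks used below belong to Pakovich's theory of generalized Lattès maps [14, 15]. Their link with open subgroups of $G$ is due to Adams [1]. We need bounds that are uniform in $f$ and $p$, so we give proofs.

Pullback commutes with composita and with Galois closures. Hence a compositum of invariant covers is invariant. Also, suppose that a cover with monodromy of order prime to $p$ is isomorphic to its pullback by $f^j$. Then it is dominated by an invariant cover, namely the compositum of the Galois closures of its pullbacks by $f^i$, $0\le i<j$.

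**Lemma 2 (Lifting).** *If $f$ is not special, it has a greatest invariant cover. This cover has genus $0$ and bounded degree, and the lift $F$ is reduced.*

*Proof.* An invariant cover has genus at most $1$, since it has a separable self-map of degree $d$. In genus $1$ the lift is unramified, and the ramification indices of $\pi$ solve (1). So the genus is $0$.

Suppose that $|\Delta|>\max(60,2d)$. Then $\Delta$ is cyclic or dihedral. In a suitable coordinate, it has a characteristic subgroup of more than $d$ rotations $x\mapsto\zeta x$. These rotations preserve the zeros and the poles of $F$, so $F=cx^{\pm d}$. The ramification indices of $\pi$, replaced by $\infty$ at $\pi(0)$ and $\pi(\infty)$, again solve (1). Thus $|\Delta|$ is bounded, and a greatest invariant cover $Y$ exists.

If $Z\to Y$ is invariant for $F$, then $Z\to\mathbb P^1$ has monodromy of order prime to $p$ and is isomorphic to its pullback by $f$. Hence $Z=Y$.

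It remains to see that $F$ is not special. Equation (1) has at most one solution for any given map. Indeed, a point with infinitely many iterated preimages has one where $\nu=1$, and this determines its own value. Any other point lies on a totally ramified cycle and has value $\infty$. Some iterate of $F$ commutes with $\Delta$, so a solution $\nu$ for $F$ would be $\Delta$-invariant. Then $\pi(y)\mapsto\nu(y)e_\pi(y)$ would solve (1) for $f$. ∎

From here to the end of Section 5, the map $f$ is reduced.

**Proposition 1 (Loss of memory).** *For every $D$ there is a bounded $m$ such that the following hold at all vertices $u$ of level at least $m$.*

1. *If $U\le G$ has index at most $D$, then $U|_u=G|_u$.*
2. *If $N$ is normal in $G$ and has at most $D$ orbits on $\partial T$, then $N|_u$ is transitive on $\partial T_u$.*

*Proof.* Follow a ray $u_0,u_1,\dots$. Let $Y_i$ be the cover of the $u_i$-line corresponding to $U|_{u_i}$. It is unramified outside $P$, and
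$$k(Y_{i+1})=k(Y_i)(u_{i+1})\cap k(T_{u_{i+1}}).$$
So the degrees do not increase, and $Y_{i+1}$ is the pullback of $Y_i$ whenever their degrees agree.

Choose $s$ with $d^s>(2d-2)(s+1)$. The set $P$ is a union of at most $2d-2$ forward orbits, and each of them meets a fibre of $f^s$ in at most $s+1$ points. Suppose that $Y_i$ and $Y_{i+s}$ have the same degree. Then every branch point of $Y_i$ is a critical value of $f^s$, since otherwise its $d^s$ preimages would all lie in $P$. This leaves boundedly many possibilities for $Y_i$.

If the degree stayed constant and greater than $1$ for long enough, two of these covers would be isomorphic. They would give a nontrivial invariant cover. The degree therefore reaches $1$ in boundedly many steps, which proves (1).

For (2), apply (1) to $U=NG_\xi$, where $\xi$ is a ray through $u$, and note that $U_u=N_uG_\xi$. ∎

## 4. Rigid stabilizers

For a vertex $y$ of level $1$, let $R_y$ be the subgroup of $G$ that fixes every vertex outside $T_y$. We show that $R_y$ has boundedly many orbits on $\partial T_y$. Building such elements from commutators is standard for branch groups [2], and related commutator arguments appear in [5]. We distinguish two cases, according to the size of $P$.

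**Lemma 3 (Many postcritical points).** *If $|P|\ge4d^2$, there is a point $v$ with the following properties. The element $\gamma_v$ is nontrivial at level $4d^2$ and fixes more than half of every level. Moreover, for some $y$, the group $R_y|_y$ contains an inertia generator at $v$.*

*Proof.* The sets of critical values of the iterates increase strictly until they reach $P$. Thus $f^{4d^2}$ has at least $4d^2$ critical values.

If $\gamma_v$ moves at least half of a level, then it contributes at least $d^n/4$ to the total ramification $2d^n-2$ of $f^n$, for all large $n$. This excludes at most seven points $v$.

At most $2d-2$ points are critical values of $f$. At most $2d-2$ points have two preimages in $P$, since each critical orbit merges only once into itself or the preceding ones. Excluding the preimages of these points removes at most $4d^2-4d$ further points.

Some critical value $v$ of $f^{4d^2}$ remains. The element $\gamma_{f(v)}$ fixes level $1$ and is nontrivial only below the vertex with value $v$. ∎

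**Lemma 4 (Few postcritical points).** *The maps with $|P|<4d^2$ give boundedly many isomorphism types of pairs $(G,T)$.*

*Proof.* These maps, with their postcritical points marked, are geometric points of a constructible set in a scheme of finite type over $\mathbb Z[1/d!]$. Divide this set into finitely many connected locally closed pieces. Over each piece, the iterates form a tower of finite étale covers of the complement of the marked points. Only primes at most $d$ occur in their monodromy. By specialization, $(G,T)$ is constant on each piece. ∎

This use of specialization is modelled on Pink [16]. When $|P|<4d^2$, it suffices therefore to obtain bounds for each fixed $f$. Accordingly, the constants in the next two lemmas may depend on $f$.

**Lemma 5 (Singular rays).** *There are a periodic point $v$ and an integer $e$ such that, with $\gamma=\gamma_v$, the element $\gamma^e$ is nontrivial and fixes some subtree $T_z$ pointwise. Let $s$ be the period of $v$, let $\lambda=e_{f^s}(v)$, and let $\Sigma$ be the set of rays whose values all lie on the cycle of $v$.*

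1. *The set $\Sigma$ is null, and $\ell$ is finite outside it. A ray lies in $\Sigma$ exactly when $\ell$ is almost everywhere constant on none of its neighbourhoods.*
2. *If $\lambda=1$, then $\Sigma$ is a single ray, fixed by $\gamma$.*
3. *If $\lambda>1$, then $\overline{\langle\gamma\rangle}$ acts on $\Sigma$ as $\mathbb Z_\lambda=\varprojlim\mathbb Z/\lambda^i$ acts on itself. Moreover, for some $\chi>0$, we have $\mu\{\ell>E\}\asymp E^{-\chi}$ for $E\ge1$.*

*Proof.* Let $\nu(w)$ be the order of $\gamma_w$. Always $e_f(w)\nu(w)\le\nu(f(w))$. Since $f$ is not special, the inequality is strict for some $w$. Choose $j\ge1$ with $v=f^j(w)$ periodic, and put $e=\nu(w)e_{f^j}(w)<\nu(v)$. Then $\gamma^e\ne1$, and it is trivial on $T_z$ when $z$ has level $j$ and value $w$.

We have $\lambda<d^s$. Otherwise $w$ would lie on a totally ramified cycle and $\nu(w)$ would be infinite.

The vertices of level $is$ with value $v$ form one cycle, of length $\lambda^i$ and measure $(\lambda/d^s)^i$. This shows that $\Sigma$ is null and describes the action on $\Sigma$. Below each of these vertices, $\gamma^{\lambda^i}$ acts as an inertia generator at $v$. So $\ell$ divides $e\lambda^i$ on one nonempty open subset there, and fails to do so on another.

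A ray outside $\Sigma$ has distinct values after it leaves the cycle. It therefore leaves $P$, and $\ell$ is finite and constant near it. It also meets each critical point at most once after leaving the cycle. So $\ell\asymp\lambda^i$ if it leaves between levels $is$ and $(i+1)s$. This gives the tail estimate, with $\lambda^\chi=d^s/\lambda$. ∎

**Lemma 6 (Proper quotients are finite).** *Every subgroup of $G$ that strictly contains the stabilizer of a ray is open. In particular, every nontrivial normal subgroup has finitely many orbits on $\partial T$.*

*Proof.* Keep the notation of Lemma 5. By transitivity we may take the ray $\xi$ in $\Sigma$. Suppose that $H\supsetneq G_\xi$ has infinite index.

*(i) The orbit $H\xi$ lies in $\Sigma$.* There are open subgroups $U\supset H$ of arbitrarily large index. For $X=G/U$, the function $h\mapsto\ell_X(h\xi)$ is right $H$-invariant. By Lemma 1, it differs from $h\mapsto\ell(h\xi)$ on a set of measure at most $\mu\{\ell>E\}+4E/|X|$, for any $E$. So the latter function is unchanged almost everywhere by each right translation by $H$. Lemma 5(1) now shows that $\{h:h\xi\in\Sigma\}$ is right $H$-invariant, whence $H\xi\subset\Sigma$.

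If $\lambda=1$, this is already a contradiction. Let $\lambda>1$. Then $H\xi$ is an orbit of a nontrivial subgroup of the torsion-free group $\mathbb Z_\lambda$, so it is infinite.

Choose a vertex $z$ on $\xi$ with $A=|Hz|$ large. Choose an open $U\supset H$ of large index with $Uz=Hz$. The subgroups $U_z\subset U$ define a cover $C'\to C$ of degree $A$. Both curves have genus $0$, since both subgroups contain $G_\xi$.

*(ii) At most two points of $C'$ have ramification index at least $7$ over $C$.* We use a genus argument of the kind found in [15]. For a branch point $x\in C$, let $\nu_x$ be the least common multiple of the indices above $x$. Take an open subgroup between $H$ and $U$, of large index $M$ in $U$. It defines a cover $C_1\to C$, and the pullback of $C'$ to $C_1$ is again connected of genus $0$.

This pullback has at most $2A$ branch points. Every other point of $C_1$ above $x$ has index divisible by $\nu_x$. Hence at most $M/\nu_x+2A$ points of $C_1$ lie above $x$. Applying Riemann–Hurwitz to $C_1\to C$ and letting $M\to\infty$ gives
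$$\sum_x(1-1/\nu_x)\le2.$$
If some $\nu_x\ge7$, there are either two branch points, or three with orders $(2,2,\nu_x)$. The monodromy is then cyclic or dihedral, and (ii) follows.

*(iii) At least three points have large index.* Put $\tau=1/(1+\chi)$, and let $X$ be a large finite quotient of $\partial T$. A cycle of $\gamma$ on $X$ of length $b$ satisfies $b/|X|\le\mu\{\ell\ge b\}\ll b^{-\chi}$. So $b\ll|X|^\tau$.

On the other hand, take $E=c|X|^\tau$. Lemmas 1 and 5 give, for some $c_1>0$,
$$\mu\{\ell_X>E\}\ge(c_1c^{-\chi}-4c)|X|^{\tau-1}.$$
For a small fixed $c$, there are therefore at least three cycles longer than $c|X|^\tau$.

Cycle lengths are ramification indices above $v$. Apply the upper bound to $G/U$ and the lower bound to $G/U_z$. We obtain three points of $C'$ with index $\gg A^\tau$ over $C$. For large $A$ this contradicts (ii).

The last assertion of the lemma follows by taking $H=NG_\xi$. ∎

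We now return to bounds that are uniform in $f$.

**Lemma 7 (Intersections).** *Let $\Gamma\le G_u$ satisfy $\Gamma|_u=G|_u$. If two normal subgroups of $\Gamma$ each have at most $D$ orbits on $\partial T_u$, then their intersection has boundedly many.*

*Proof.* By Proposition 1, both subgroups are transitive below every vertex at some bounded depth in $T_u$. Their intersection contains their commutator. It is thus enough to bound the number of orbits of $[A,B]$, where $A$ and $B$ are transitive normal subgroups of $G$.

Let $X_n$ be the set of orbits of $[A,B]$ at level $n$. On $X_n$ the images of $A$ and $B$ commute and are transitive, so both are regular. The fixed set in $X_n$ of an element $g\in G$ is therefore empty, or an orbit of the centralizer of $g$ in the image of $A$. In particular, if $g$ fixes more than half of $X_n$, then it acts trivially.

If $|P|\ge4d^2$, apply this to the element of Lemma 3. Lemma 1 then bounds $|X_n|$.

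Otherwise we may fix $f$, by Lemma 4, and use Lemma 5. If $\lambda>1$, some nontrivial power of $\gamma$ fixes more than half of $\partial T$, and we conclude in the same way.

Suppose finally that $\lambda=1$ and $\Sigma=\{\xi\}$. Let $g=\gamma^e$, and let $\theta\in(0,1)$ be the measure of its fixed set. If $|X_j|\le4e/\theta$ for all $j$, we are done. Otherwise let $j$ be the least multiple of $s$ with $|X_j|>4e/\theta$. Then $|X_j|\le4ed^s/\theta$, and by Lemma 1 the element $g$ fixes a proportion less than $2\theta$ of $X_j$.

For $n\ge j$, the fibres of $X_n\to X_j$ are the orbits of a group $A_0$, the kernel on $X_j$ of the image of $A$ on $X_n$. If $g$ did not centralize $A_0$, it would fix at most half of each fibre. It would then fix a proportion less than $\theta$ of $X_n$, which is impossible.

So $g$ centralizes $A_0$, and it fixes pointwise the fibre containing the image of $\xi$. This fibre is a quotient of $\partial T_{u'}$, where $u'$ is the vertex of $\xi$ at level $j$. On $T_{u'}$, the element $g$ is again the $e$th power of an inertia generator at $v$. By Lemma 1, the fibre has at most $4e/(1-\theta)$ points. All fibres have the same size, so $|X_n|$ is bounded. ∎

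**Proposition 2 (Rigid stabilizers).** *The group $R_y$ has boundedly many orbits on $\partial T_y$.*

*Proof.* The groups $R_y$ are conjugate, and $R_y|_y$ is normal in $G|_y$. If $|P|\ge4d^2$, the result follows from Lemmas 3 and 1. Otherwise, by Lemma 4, we need only show that the number of orbits is finite.

Let $K_z$ be the pointwise stabilizer of $T_z$, and let $\xi$ be a ray. For $u$ deep enough on $\xi$, Proposition 1 gives $G_z|_u=G|_u$, so $K_z|_u$ is normal in $G|_u$. By Lemma 6 and Proposition 1, the group $K_z|_u$ is either trivial for all deep $u$ on $\xi$, or transitive for all deep $u$ on $\xi$.

For rays $\eta,\xi$, write $\eta\to\xi$ if the first alternative holds for every $z$ on $\eta$. This relation is reflexive and $G$-invariant. It is closed, since its failure is witnessed by a single pair $z,u$ with $K_z|_u$ transitive.

It is also transitive. Suppose that $\zeta\to\eta\to\xi$ and that $z$ lies on $\zeta$. Some open subgroup of $K_z$ lies in $K_{z'}$, for a vertex $z'$ on $\eta$. Hence $K_z|_u$ is finite for deep $u$ on $\xi$, and so it is not transitive.

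It follows that $\{h:\xi\to h\xi\}$ is a closed subsemigroup of the compact group $G$, and thus a subgroup. By Lemma 6, the relation is either equality or an equivalence relation with open classes.

In the second case, all rays through some vertex $a$ are related. The relation on $\partial T_a$ is the one defined by $G|_a\cong G$, so all rays of $T$ are related. Now take $z$ as in Lemma 5 and $\xi\in\Sigma$. The element $\gamma^{e\lambda^i}\in K_z$ fixes the vertex of $\xi$ at level $is$ and acts nontrivially below it. So no ray through $z$ is related to $\xi$. This contradiction shows that the relation is equality.

Fix $\xi\in\partial T_y$. By compactness, $\partial T\setminus\partial T_y$ is covered by finitely many sets $\partial T_{z_i}$ such that $K_{z_i}|_u$ is transitive for deep $u$ on $\xi$. For such a $u$, deep enough, the group $\Gamma=G_u\cap\bigcap_iG_{z_i}$ satisfies $\Gamma|_u=G|_u$.

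Each $K_{z_i}\cap\Gamma$ is normal in $\Gamma$ and has finitely many orbits on $\partial T_u$. By Lemma 7, the same holds for their intersection, which lies in $R_y$. Since $R_y$ is normal in $G_y$, it has finitely many orbits on all of $\partial T_y$. ∎

## 5. Independence along long branches

Let $S$ be a finite rooted tree. An *embedding* of $S$ in another rooted tree is an injective map that preserves the root and the parent relation. A *branch vertex* is a vertex with at least two children. For $b\in S$, let $S_b$ be the subtree rooted at $b$, and let $S^b$ be the tree left after deleting the strict descendants of $b$.

**Lemma 8 (Orbits on embeddings).** *Let $N$ be normal in $G$, with at most $D$ orbits on $\partial T$. If $S$ has at most $r$ leaves, then $N$ has boundedly many orbits on the embeddings of $S$ in $T$.*

*Proof.* We use induction on $r$, the case of a path being clear. Up to $N$, there are at most $D$ choices for the image $u$ of the first branch vertex. The group $N|_u$ is normal in $G|_u$ and has at most $D$ orbits on $\partial T_u$. So we may assume that $S$ branches at its root.

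By Proposition 2 and Lemma 7, each $N\cap R_y$ has boundedly many orbits on $\partial T_y$. These groups act independently on the subtrees $T_y$. Each subtree of $S$ below the root has fewer than $r$ leaves, so the induction hypothesis applies to it. ∎

**Proposition 3 (Independence).** *For every $r$ there is a bounded $L=L(r)$ with the following property. Let $S\subset T$ be a finite subtree containing the root, with at most $r$ leaves. Let $b\in S$ be at distance at least $L$ from every branch vertex among its strict ancestors. Then the pointwise stabilizer of $S^b$ is transitive on the $G|_b$-orbit of the embedding $S_b\subset T_b$.*

*Proof.* If no strict ancestor of $b$ branches, the stabilizer is $G_b$ and there is nothing to prove. Otherwise let $a$ be the child, towards $b$, of the last branching strict ancestor.

For each branching strict ancestor $c$, let $c'$ be its child towards $b$. Let $N^{(c)}$ be the subgroup of $G_a$ that fixes $T_c\setminus T_{c'}$ pointwise. It is normal in $G_a$. By Proposition 2 applied in $T_c$, it has boundedly many orbits on $\partial T_a$. There are fewer than $r$ such groups, so Lemma 7 gives the same conclusion for their intersection $N$.

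Let $H$ be the pointwise stabilizer of $S_a$ in $G|_a$. By Lemma 8, the subgroup $U=N|_a\cdot H$ has bounded index in $G|_a$. If $L$ is large enough, Proposition 1 gives
$$G|_b=U|_b=N|_b\cdot H|_b.$$
Since $H$ fixes $S_b$ pointwise and $N_b$ fixes $S^b$ pointwise, the result follows. ∎

We take $L(r)$ nondecreasing in $r$, and we call a vertex $b$ as in Proposition 3 a *cut vertex*.

## 6. Main estimates for preimage trees

In this section and in Theorem 1, we allow $f$ to be any map over $\mathbb F_q$ that is conjugate over $k$ to an iterate, of bounded order, of a reduced map of degree $d$. Such a map is still tame. It also satisfies Proposition 3, because its tree consists of equally spaced levels of the original tree and its group is the same. From now on $q$ is large in terms of $d$.

*Counting embeddings.* For $y\in\mathbb P^1(\mathbb F_q)$, consider the tree whose level $i$ is the set of $x\in\mathbb P^1(\mathbb F_q)$ with $f^i(x)=y$. Let $Z_i(y)$ be the size of this level. Let $N_S(y)$ be the number of embeddings of $S$ in this tree.

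Given $n$, call $y$ *regular* if it is not one of the $O(n)$ critical values of $f^n$. For $i\le n$, let $\mathcal X_i$ be the set of $x\in\mathbb P^1(\mathbb F_q)$ with $f^i(x)$ regular.

The Frobenius of $k/\mathbb F_q$ permutes the $G$-orbits on the embeddings of $S$ in $T$. Let $\kappa(S)$ be the number of orbits that it fixes. A path has $\kappa=1$.

**Lemma 9 (Point counts).** *If $S$ has at most $r$ leaves and height at most $n$, then*
$$\sum_{y\ \mathrm{regular}}N_S(y)=\kappa(S)\,q+O\big(n(\deg f)^{rn}\sqrt q\big).$$
*If $\kappa(S)=0$, the sum is zero.*

*Proof.* The embeddings form a scheme over $\mathbb F_q$ that is finite étale, of degree at most $(\deg f)^{rn}$, over the line with $O(n)$ points removed. The sum counts its rational points. Its geometric components correspond to the $G$-orbits, and only the $\kappa(S)$ components fixed by Frobenius can have rational points. By tameness, a component of degree $\delta$ has genus $O(n\delta)$ and $O(n\delta)$ punctures. Apply Weil's bound. ∎

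**Lemma 10 (Product formula).** *Let $S$ have at most $r$ leaves. For every cut vertex $b$, we have $\kappa(S)=\kappa(S^b)\kappa(S_b)$. Moreover, $\kappa(S)$ is bounded.*

*Proof.* Consider a Frobenius-stable orbit of embeddings of $S^b$, and fix an embedding in it. Some lift of Frobenius to $k(T)$ fixes this embedding. It then induces a lift of Frobenius on the subtree below the image of $b$. By Proposition 3, the orbits of extensions to $S$ are the orbits of $G|_b$ on the embeddings of $S_b$. Exactly $\kappa(S_b)$ of them are stable.

Repeated cutting writes $\kappa(S)$ as a product over boundedly many trees, each of which is a path or has bounded height. ∎

Let $S(i,h)$ consist of two paths, of lengths $i,h\ge1$, joined at the root. By Lemma 10, the number $\sigma_h=\kappa(S(i,h))$ does not depend on $i\ge L(2)$. For $h\ge L(2)$ it has a constant value $\sigma$.

Concretely, take any $L\ge L(2)$. Then $\sigma$ is the number of absolutely irreducible components, defined over $\mathbb F_q$, of the curve $f^L(x)=f^L(x')$ that do not lie on $f^{L-1}(x)=f^{L-1}(x')$. This bounded integer plays the part of the variance of a critical branching process. If $\sigma\ge1$, then restricting embeddings shows that $\sigma_h\ge1$ for every $h$.

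*Thin trees.* Fixed moments cannot detect trees that reach level $n$ with very few vertices. We control such trees by looking at the side branches of a marked path, as in the size-biasing method of Lyons, Pemantle and Peres [12].

**Proposition 4 (Tall trees are rarely thin).** *Suppose that $\sigma\ge1$. There is $c=c(d)>0$ with the following property. Let $n\le c\log q$, let $w$ be a power of $2$, and let $a\ge0$ satisfy $a+2w\le n$. For $0<\delta\le1$, the number of regular $y$ with*
$$Z_n(y)>0\qquad\text{and}\qquad Z_a(y)+\dots+Z_{a+w-1}(y)<\delta w^2$$
*is $O(\delta q/w)$.*

*Proof.* For $0\le m\le\log_2w$, put $w_m=2^{-m}w$. Let $I_0,I_1,\dots$ be consecutive intervals of integers, of lengths $w_0,w_1,\dots$, starting at $a$. They lie in $[0,n]$. Put $B_m(y)=\sum_{i\in I_m}Z_i(y)$.

*(i) A fourth moment.* We first show that, for $i\in I_{m+1}$ and $0<\varepsilon\le1$,
$$\#\{x\in\mathcal X_i:\ B_m(f^i(x))<\varepsilon w_m^2\}\ll\varepsilon^2q. \tag{2}$$
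Let $L=L(5)$. The path from $x$ to the root already gives $B_m\ge w_m$. So we may assume that $1/w_m<\varepsilon\le1/(18L)$.

Put $h=\lceil8L\varepsilon w_m\rceil$, so that $h\le w_m/2$. Let $J$ be the set of multiples $j$ of $L$ for which $i-j$ lies in the first half of $I_m$. Then $w_m/(4L)\le|J|\le w_m$.

For $j\in J$, let $W_j(x)$ count the vertices at distances $1,\dots,h$ below $f^j(x)$ that are not in the subtree of its child $f^{j-1}(x)$. These sets of vertices are disjoint and lie in the levels $I_m$. On the event in (2), we therefore have
$$\sum_{j\in J}W_j\le B_m<\varepsilon w_m^2\le|J|h/2. \tag{3}$$

Let $\Pi=\prod W_j^{r_j}$ be a monomial of degree at most $4$. Its sum over $\mathcal X_i$ counts tuples made of $x$ and at most four further vertices. Sort the tuples by the type $S$ of the marked subtree that they span, and let $\mathbb E[\Pi]$ be the sum of $\kappa(S)$ over these types. Extend $\mathbb E$ linearly.

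A type is determined, in boundedly many ways, by the depths of its marked vertices and of its branch vertices. Lemma 10 gives
$$\mathbb E[\Pi]\ll\prod_{r_j\ge1}h^{2r_j-1}. \tag{4}$$

Suppose that $r_j=1$. The factor $W_j$ then attaches one path, of some length $h'\le h$, at $f^j(x)$. Both $f^j(x)$ and $f^{j-L}(x)$ are cut vertices. By Lemma 10, attaching this path multiplies $\kappa$ by $\sigma_{h'}$. Put $\omega=\sigma_1+\dots+\sigma_h$, so that $h\le\omega\ll h$. We have shown that $\mathbb E[(W_j-\omega)\Pi']=0$ for every monomial $\Pi'$ of degree at most $3$ not involving $W_j$.

In the fourth power of $\sum_j(W_j-\omega)$, only the terms with two pairs of equal indices, or with four equal indices, remain. By (4) and Lemma 9,
$$\sum_{x\in\mathcal X_i}\Big(\sum_{j\in J}(W_j(x)-\omega)\Big)^4\ll q\big(|J|^2h^6+|J|h^7\big)+n^{O(1)}(\deg f)^{5n}\sqrt q\ll q\,w_m^2h^6,$$
provided $c$ is small. By (3), each $x$ counted in (2) contributes at least $(|J|h/2)^4$. The number of such $x$ is thus $O(qh^2/w_m^2)$, which proves (2).

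*(ii) The first thick layer.* Say that layer $m$ is *thick* at $y$ if $B_m(y)\ge\delta4^{-m}w_m^2$. For the points $y$ that we are counting, layer $0$ is not thick. The last layer is thick, since it has length $1$ and $Z_n(y)>0$.

Suppose that $m+1$ is the first thick layer. Then $y$ has at least $\delta4^{-m-1}w_{m+1}^2$ preimages at levels in $I_{m+1}$. Each of them is counted by (2), with $\varepsilon=\delta4^{-m}$. The number of such $y$ is therefore
$$\ll\frac{w_{m+1}\,(\delta4^{-m})^2q}{\delta4^{-m}w_{m+1}^2}\ll2^{-m}\,\frac{\delta q}{w}.$$
Summing over $m$ completes the proof. ∎

## 7. Asymptotics of images and periodic points

All limits in this section are uniform over maps of the given degree, and $c$ is a small positive constant depending on $d$. Part (1) of the first theorem is the analogue of the theorems of Kolmogorov and Yaglom on critical branching processes.

**Theorem 1 (Reduced maps).** *Let $f$ be reduced, or more generally as in Section 6, and put $L=L(2)$.*

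1. *If $\sigma\ge1$, then $V_n\asymp q/n$ for $1\le n\le c\log q$. If moreover $n\to\infty$ with $n=o(\log q)$, then for every fixed $u\ge0$,*
$$\#\{y:\ Z_n(y)>u\sigma n/2\}\sim e^{-u}\,\frac{2q}{\sigma n}.$$
*In particular, $V_n\sim2q/(\sigma n)$.*
2. *If $\sigma=0$, then the set $A=f^L(\mathbb P^1(\mathbb F_q))$ satisfies $|A\setminus f(A)|=O(1)$. For $n\ge L$ we have $V_n=\alpha q+O(\sqrt q+n)$, where $\alpha\in(0,1]$ is rational with bounded denominator.*

*Proof.* *Order of magnitude.* Let $\sigma\ge1$ and $n\ge2$. Apply Proposition 4 with $a=0$, $\delta=1$ and $n/4<w\le n/2$. Since $\sum_yZ_i(y)=q+1$, at most $(q+1)/w$ points have $Z_0+\dots+Z_{w-1}\ge w^2$. Hence $V_n\ll q/n$.

Over the regular points, Lemmas 9 and 10 give $\sum Z_n\gg q$ and $\sum Z_n^2\ll nq$. The lower bound follows by Cauchy–Schwarz.

*Moments.* Let $a\le i\le n$, with $a\to\infty$ and $n=o(\log q)$. Fix $r$. The sum of $Z_a(f^i(x))^r$ over $x\in\mathcal X_i$ counts embeddings of trees with $r+1$ marked vertices.

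Call a type *generic* if it has $r$ binary branch vertices, whose levels are at distance at least $L(r+1)$ from each other and from $a$. By Lemma 10, a generic type has $\kappa=\sigma^r$. To specify such a type, we choose the branching levels and then the order in which the marked lines merge. The number of generic types is thus asymptotic to
$$\frac{a^r}{r!}\prod_{j=2}^{r+1}\binom j2=(r+1)!\,(a/2)^r.$$
There are $O(a^{r-1})$ other types, each with bounded $\kappa$. The errors from Lemma 9 total $o(q)$.

For $x$ uniform in $\mathcal X_i$, the variable $U=2Z_a(f^i(x))/(\sigma a)$ therefore has $r$th moment tending to $(r+1)!$. These moments determine a law, so
$$U\ \text{converges in law to the density } ue^{-u}\text{ on }(0,\infty), \tag{5}$$
uniformly in $i$. Take $i=a$ and weight each $x$ by $1/Z_a(f^a(x))$. For fixed $u>0$, this gives
$$\#\{y:\ Z_a(y)>u\sigma a/2\}\sim e^{-u}\,\frac{2q}{\sigma a}. \tag{6}$$
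This proves the assertion for $u>0$. It also shows that $\liminf nV_n/q\ge2/\sigma$.

*Small fibres.* Fix small $\varepsilon,\delta,u>0$. Choose a power $w$ of $2$ with $\varepsilon n/2<w\le\varepsilon n$. Put $a=n-2w$ and $B=Z_a+\dots+Z_{a+w-1}$. Every regular point with $Z_n>0$ belongs to one of three classes.

- The points with $B<\delta w^2$ number $O(\delta q/w)$, by Proposition 4.
- The points with $Z_a>u\sigma a/2$ number at most $(2+o(1))q/(\sigma a)$, by (6).
- Each remaining point has at least $\delta w^2$ preimages at levels $a,\dots,a+w-1$, all with $U\le u$. By (5), there are at most $(u^2+o(1))q/(\delta w)$ such points.

Hence
$$\limsup\frac{nV_n}q\le\frac2{\sigma(1-2\varepsilon)}+O\Big(\frac\delta\varepsilon\Big)+\frac{2u^2}{\delta\varepsilon}.$$
Let $u$, then $\delta$, then $\varepsilon$ tend to $0$. This proves (1).

*The case $\sigma=0$.* Apply Lemma 9 to $S(L,L)$. A point that is not a critical value of $f^L$ has at most one preimage under $f$ in $A$. So every subset of $A$ loses $O(1)$ elements when $f$ is applied. Since $f(A)\subset A$, we get $|A\setminus f(A)|=O(1)$ and $V_n=|A|+O(n)$.

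The indicator of $A$ is $\sum_{j\ge1}(-1)^{j-1}\binom{Z_L}j$. This sum has boundedly many terms, and $j!\binom{Z_L}j$ is a sum of functions $N_S$. Lemma 9 gives $|A|=\alpha q+O(\sqrt q)$, where $\alpha$ has bounded denominator. Finally $q(\deg f)^{-L}\le|A|\le q+1$, so $0<\alpha\le1$. ∎

**Theorem 2 (Image sizes).** *Let $f\in\mathbb F_q(x)$ have degree $d$, with $2\le d<p$, and suppose that $f$ is not special. There are rational numbers $\alpha,\beta\ge0$, not both zero, belonging to a finite set that depends only on $d$, such that*
$$V_n=\alpha q+O(q/n)\qquad(1\le n\le c\log q),$$
$$V_n=\Big(\alpha+\frac{\beta+o(1)}n\Big)q\qquad(n\to\infty,\ n=o(\log q)).$$
*If $\alpha>0$, there are a bounded $m$ and a set $A\subset\mathbb P^1(\mathbb F_q)$ with*
$$|A|\gg q,\qquad f^m(A)\subset A,\qquad|A\setminus f^m(A)|=O(1). \tag{7}$$

*Proof.* Let $\pi:Y\to\mathbb P^1$, with group $\Delta$ and lift $F$, be the cover of Lemma 2. By its uniqueness, $k(Y)$ is Galois over $\mathbb F_q(t)$. Let $\Phi$ be the set of the $|\Delta|$ automorphisms in this Galois group that induce Frobenius on $k$. Each $\phi\in\Phi$ defines a form $Y_\phi$ of $Y$ over $\mathbb F_q$. This form has genus $0$, so it is a projective line.

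The subfield $F^*k(Y)$ is Galois over $\mathbb F_q(f(t))$. So for each $\phi\in\Phi$ there is $\phi'\in\Phi$ with $\phi F^*=F^*\phi'$. Since this subfield and $t$ generate $k(Y)$, the map $\phi\mapsto\phi'$ is a permutation of $\Phi$. Put $m=|\Delta|!$. Then $F^m$ commutes with every $\phi$, and it defines a map $f_\phi$ of $Y_\phi$ over $\mathbb F_q$. Theorem 1 applies to $f_\phi$.

Let $y\in\mathbb P^1(\mathbb F_q)$ be unramified for $\pi$. Each of the $|\Delta|$ points $\tilde y$ above it is rational on exactly one form $Y_\phi$. Because $Y$ is its own pullback, $\pi$ maps $F^{-mn}(\tilde y)$ bijectively onto $f^{-mn}(y)$, compatibly with Frobenius. Hence
$$V_{mn}(f)=\frac1{|\Delta|}\sum_{\phi\in\Phi}V_n(f_\phi)+O(1).$$

Let $\sigma_\phi$ and $\alpha_\phi$ be the constants of Theorem 1 for $f_\phi$. Both estimates follow along multiples of $m$, with
$$\alpha=\frac1{|\Delta|}\sum_{\sigma_\phi=0}\alpha_\phi,\qquad\beta=\frac1{|\Delta|}\sum_{\sigma_\phi\ge1}\frac{2m}{\sigma_\phi}.$$
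They extend to all $n$ because $V_n$ is nonincreasing.

If $\alpha>0$, then some $\sigma_\phi$ vanishes. The image under $\pi$ of the set in Theorem 1(2) satisfies (7). ∎

**Theorem 3 (Gap theorem).** *Let $f$ be as in Theorem 2. Let $M(f)$ be the number of its periodic points in $\mathbb P^1(\mathbb F_q)$ plus the size of its largest forward orbit there. Then*
$$M(f)\ll\frac q{\log q}\quad\text{if }\alpha=0,\qquad M(f)\gg q\quad\text{if }\alpha>0.$$
*Moreover, there is $\varepsilon=\varepsilon(d)>0$ such that $\alpha=0$ as soon as $V_n\le\varepsilon q$ for a single $n\le c\log q$.*

*Proof.* Every image contains the periodic points, and every orbit has at most $n+V_n$ points. If $\alpha=0$, take $n=\lfloor c\log q\rfloor$.

If $\alpha>0$, take $A$ as in (7). Every nonperiodic point of $A$ lies in the forward orbit of one of the boundedly many points of $A\setminus f^m(A)$. So $|A|\ll M(f)$.

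Finally, the positive values of $\alpha$ are bounded below. If $\alpha>0$, the first estimate of Theorem 2 gives $V_n\gg q$ for all $n\le c\log q$ beyond a bounded threshold. By monotonicity, this holds for smaller $n$ as well. ∎

The last assertion turns known qualitative results into rates. We give two examples.

For $x^d+1$ over $\mathbb F_p$ with $p\equiv1\pmod d$, Juul [10] shows that $V_n/p$ tends, for fixed $n$, to a constant that goes to $0$ with $n$. The map is not special for large $p$, since by Riemann–Hurwitz a special map has $|P|\le4$. Theorem 3 thus replaces the bound $O(p/\log\log p)$ for its periodic points by $O(p/\log p)$. The same applies to any family of nonspecial maps of fixed degree whose limiting image densities tend to zero.

Next, let $f\in\mathbb F_q[x]$ be any nonspecial polynomial with $2\le d<p$. By [5, Theorem 2], the proportion of elements of $G$ that fix a vertex of level $n$ tends to $0$. Fix $n$ for which this proportion is below $\varepsilon$, and let $j_0$ be the degree of the constant field extension at that level. By Chebotarev's theorem, Theorem 3 applies with $\alpha=0$ over $\mathbb F_{q^j}$, for all large multiples $j$ of $j_0$. Along these fields, the proportion of periodic points of $f$ is $O(1/j)$.

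## References

1. O. Adams. Semiconjugacy and self-similar subgroups of pfIMGs. Preprint, 2025.
2. L. Bartholdi, R. Grigorchuk and Z. Šunić. Branch groups. In *Handbook of Algebra*, vol. 3, 2003.
3. A. Bridy, R. Jones, G. Kelsey and R. Lodge. Iterated monodromy groups of rational functions and periodic points over finite fields. *Math. Ann.* 390 (2024), 439–475.
4. A. Douady and J. H. Hubbard. A proof of Thurston's topological characterization of rational functions. *Acta Math.* 171 (1993), 263–297.
5. J. Fariña-Asategui and S. Radi. Fixed-point proportion of geometric iterated Galois groups. arXiv:2601.16173.
6. P. Flajolet and A. M. Odlyzko. Random mapping statistics. In *EUROCRYPT '89*, LNCS 434, 1990.
7. D. Garton. Periodic points of polynomials over finite fields. arXiv:2103.16533.
8. A. Grothendieck. *Revêtements étales et groupe fondamental (SGA 1)*. Lecture Notes in Math. 224, 1971.
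9. D. R. Heath-Brown. Iteration of quadratic polynomials over finite fields. *Mathematika* 63 (2017).
10. J. Juul. The image size of iterated rational maps over finite fields. *Int. Math. Res. Not.* 2021, no. 5.
11. J. Juul, P. Kurlberg, K. Madhu and T. J. Tucker. Wreath products and proportions of periodic points. *Int. Math. Res. Not.* 2016, no. 13, 3944–3969.
12. R. Lyons, R. Pemantle and Y. Peres. Conceptual proofs of $L\log L$ criteria for mean behavior of branching processes. *Ann. Probab.* 23 (1995).
13. R. W. K. Odoni. The Galois theory of iterates and composites of polynomials. *Proc. London Math. Soc.* 51 (1985).
14. F. Pakovich. On generalized Lattès maps. arXiv:1612.01315.
15. F. Pakovich. Algebraic curves $A^{\circ l}(x)-U(y)=0$ and arithmetic of orbits of rational functions. arXiv:1801.01985.
16. R. Pink. Finiteness and liftability of postcritically finite quadratic morphisms in arbitrary characteristic. Preprint, 2013.
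17. X. Shao. Polynomial values modulo primes on average and sharpness of the larger sieve. *Algebra Number Theory* 9 (2015).
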